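\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}

\begin{document}
\title{Integral tests for recurrence and transience of multivariate near-critical stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove integral tests for the divergence of processes in $\mathbb R^d_+$ satisfying $X_{n+1}=MX_n+g(X_n)+\xi_{n+1}$, where $M$ is primitive with Perron--Frobenius eigenvalue 1. The tests contain the two criteria of Kersting \cite{ke} and extend to the boundary between them. They admit drifts of either sign and replace his moment assumption by a Lindeberg condition. If the fluctuations around the Perron--Frobenius ray have a suitable scaling limit, we obtain a necessary and sufficient criterion. Counterexamples show that the tests are sharp and confirm a conjecture from \cite{ke}.
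\end{abstract}

\section{Introduction and main results}

Whether a one-dimensional diffusion can escape to infinity is decided by Feller's integral test, which involves only the ratio of drift and variance. We establish tests of this kind for processes $X=(X_n)_{n\ge0}$ in $\mathbb R^d_+$, adapted to a filtration $(\mathcal F_n)$, of the form
\begin{align}
X_{n+1}=MX_n+g(X_n)+\xi_{n+1}\ . \label{model}
\end{align}
The matrix $M$ is non-negative and primitive with Perron--Frobenius eigenvalue~1. Its positive left and right eigenvectors $\ell$ and $r$ are normalized by $\ell r=1$. The functions $g:\mathbb R^d_+\to\mathbb R^d$ and $\sigma:\mathbb R^d_+\to\mathbb R_+$ are measurable and of order $o(\|x\|)$ as $\|x\|\to\infty$, and
\[ \E[\ell\xi_{n+1}\mid\mathcal F_n]=0\ ,\quad \E[(\ell\xi_{n+1})^2\mid\mathcal F_n]=\sigma^2(X_n)\quad\text{a.s.} \]
The deviation $\check x:=x-(\ell x)r$ of $x$ from the ray spanned by $r$ belongs to the space $\mathbb H:=\{w\in\mathbb R^d:\ell w=0\}$. On $\mathbb H$ the spectral radius of $M$ is less than 1, so we may fix a norm and a number $0\le\rho<1$ with
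\[ \|Mw\|\le\rho\|w\|\quad\text{for } w\in\mathbb H\ . \]
We speak of \emph{recurrence} if $\Pp(\|X_n\|\to\infty)=0$ and of \emph{transience} otherwise. We call $X$ \emph{unbounded} if $\Pp(\sup_n\|X_n\|>c)>0$ for every $c$.

For $d=1$ one has to compare $2xg(x)/\sigma^2(x)$ with 1, see Lamperti \cite{la} and Kersting \cite{ke1}. Finer results near the value 1 are due to Menshikov et al.\ \cite{mai} and Denisov et al.\ \cite{dkw}. For $d\ge2$, following work of Klebaner \cite{kl} and Adam \cite{ad}, the most general criteria known to us are those of Kersting \cite{ke}. He assumes $g\ge0$ and $\E[\|\xi_{n+1}\|^{2+\delta}\mid\mathcal F_n]\le c\sigma^{2+\delta}(X_n)$ with $\delta>0$. He proves recurrence if there is an $\varepsilon>0$ such that, for every $b>0$ and all sufficiently large $x$,
\begin{align}
\|\check x\|^2\le b\|x\|\,\|g(x)\|\quad\Rightarrow\quad 2\,\ell x\cdot\ell g(x)\le(1-\varepsilon)\sigma^2(x)\ . \label{K1}
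\end{align}
Under side conditions, among them $\sigma(x)=O(\|x\|\log^{-\kappa}\|x\|)$ with $\kappa\delta>1$, he proves transience if in the same sense
\begin{align}
\|\check x\|\le b\,\sigma(x)\quad\Rightarrow\quad 2\,\ell x\cdot\ell g(x)\ge(1+\varepsilon)\sigma^2(x)\ . \label{K2}
\end{align}
He shows that it is not enough to have \eqref{K2} for just some $b$, and conjectures that \eqref{K1} cannot be weakened either. His criteria leave open the case $\varepsilon=0$, as well as models in which $2\ell x\cdot\ell g(x)/\sigma^2(x)$ fluctuates around 1 close to the ray. These questions are the subject of this paper.

We need some terminology. A function on $[1,\infty)$ is \emph{regular} if it is bounded and a Lipschitz function of $\log t$. A \emph{gauge} is a positive function on $[1,\infty)$ which tends to 0 and whose logarithm is a Lipschitz function of $\log t$. Gauges are regular, and every function tending to 0 is eventually dominated by a gauge. A regular function $\eta\ge0$ is \emph{negligible} if $\int_1^\infty\eta(t)\,dt/t<\infty$. For regular $\theta$ and a gauge $\pi$ let
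\begin{align*}
I(\theta)&:=\int_1^\infty\exp\Big(-\int_1^t\theta(u)\frac{du}u\Big)dt\ ,\\
J(\theta,\pi)&:=\int_1^\infty\frac{\pi(v)}{v^2}\int_v^\infty\exp\Big(-\int_v^t\theta(u)\frac{du}u\Big)dt\,dv\ .
\end{align*}

Conditions on $x$ or $X_n$ are required only for sufficiently large states which the process can visit. We assume that for some constants $k,c$ and a gauge $\omega$
\begin{align}
&\E[\|\check\xi_{n+1}\|^2\mid\mathcal F_n]\le k^2\sigma^2(X_n)\ ,\qquad \|\check g(x)\|\le c\,|\ell g(x)|\ ,\tag{A1}\label{A1}\\
&\E\big[\|\xi_{n+1}\|^2\min(1,\|\xi_{n+1}\|/\ell X_n)\mid\mathcal F_n\big]\le\omega(\ell X_n)\,\sigma^2(X_n)\ .\tag{A2}\label{A2}
\end{align}
The second inequality in \eqref{A1} holds whenever $g\ge0$. Since $\check\xi_{n+1}$ need not be centered, a transversal drift of order $\sigma$ can be counted as noise. Assumption \eqref{A2} is a Lindeberg condition, and $\omega$ records its rate. Put
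\[ K:=\frac{k^2}{(1-\rho)^2}\ . \]

\paragraph{Theorem 1.} {\em Let \eqref{A1} and \eqref{A2} hold, and let $\theta\ge-1$ and $\eta\ge0$ be regular functions with
\begin{align}
2\,\ell x\cdot\ell g(x)\le\theta(\ell x)\,\sigma^2(x)+\eta(\ell x)\,\|\check x\|^2\ . \label{rec}
\end{align}
If $I(\theta+K\eta+c\omega)=\infty$ for every $c>0$, then $\Pp(\|X_n\|\to\infty)=0$.}

\medskip
For the opposite direction we exclude, as in \cite{ke}, that $X$ comes to rest far from the origin. We also need a gauge $\pi$ which controls large downward jumps:
\begin{align}
&\exists u>0:\ \Pp\big(X_n\text{ converges to a limit of norm at least }u\big)=0\ ,\tag{A3}\label{A3}\\
&\Pp(\ell X_{n+1}<\ell X_n/2\mid\mathcal F_n)\le\pi(\ell X_n)\,\sigma^2(X_n)/(\ell X_n)^2\ .\tag{A4}\label{A4}
\end{align}
By \eqref{A2} a multiple of $\omega$ will always do for $\pi$, but often much smaller choices are possible.

\paragraph{Theorem 2.} {\em Let \eqref{A1} to \eqref{A4} hold, and let $\theta$ and $\eta\ge0$ be regular functions with
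\begin{align}
2\,\ell x\cdot\ell g(x)\ge\theta(\ell x)\,\sigma^2(x)-\eta(\ell x)\,\|\check x\|^2\ . \label{trans}
\end{align}
If $J(\theta-K\eta-c\omega,\pi)<\infty$ for every $c>0$, then the following statements hold.
\begin{itemize}
\item[(a)] There is a $v<\infty$ such that a.s.\ $\limsup_n\|X_n\|\le v$ or $\|X_n\|\to\infty$.
\item[(b)] If $X$ is unbounded, then $\Pp(\|X_n\|\to\infty)>0$.
\item[(c)] If for each $\varepsilon>0$ a multiple of the right-hand side of \eqref{A4} also bounds $\Pp(\|\xi_{n+1}\|>\varepsilon\,\ell X_n\mid\mathcal F_n)$, then $X_n/\ell X_n\to r$ a.s.\ on $\{\|X_n\|\to\infty\}$.
\end{itemize}}

\paragraph{Remarks.}
1. Both theorems of \cite{ke} are special cases. The assumptions there imply \eqref{A1} and \eqref{A2}. Condition \eqref{K1}, where we may take $\varepsilon<1$, gives \eqref{rec} with $\theta=1-\varepsilon$ and an arbitrarily small constant $\eta$. Likewise \eqref{K2} and $g\ge0$ give \eqref{trans} with $\theta=1+\varepsilon$. By Markov's inequality $\pi(t)=c\log^{-\kappa\delta}(et)$ serves in \eqref{A4} and (c). Finally, for constant $\theta>1$ the integral $J(\theta,\pi)$ is finite precisely if $\pi$ is negligible.

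2. Negligible terms do not affect the finiteness of $I$ or $J$. Also $J(\theta,\pi)<\infty$ implies $I(\theta)<\infty$. The converse holds if
\begin{align}
\pi(t)=O(t^{-a})\quad\text{for some } a>\limsup_{t\to\infty}\theta(t)-1\ , \label{pi}
\end{align}
because $J(\theta,\pi)\le I(\theta)\int_1^\infty\pi(v)v^{-2}\exp(\int_1^v\theta(u)\,du/u)\,dv$. Now let $X$ be unbounded, let \eqref{A1} to \eqref{A4} and \eqref{pi} hold, and suppose that
\[ \big|2\,\ell x\cdot\ell g(x)-\theta(\ell x)\sigma^2(x)\big|\le\eta(\ell x)\big(\sigma^2(x)+\|\check x\|^2\big) \]
with regular $\theta\ge-1$ and negligible $\eta$ and $\omega$. Then $X$ is transient \emph{if and only if} $I(\theta)<\infty$. No monotonicity or convergence of $\theta$ is needed.

3. Let $g\ge0$ and $\omega(t)=o(1/\log t)$. Then \eqref{K1} implies recurrence also for $\varepsilon=0$, provided that $b$ is replaced by $b\log\|x\|$. Indeed, \eqref{rec} then holds with $\theta=1$ and with $\eta$ an arbitrarily small multiple of $1/\log(et)$. Neither logarithm can be improved, see Examples 2 and 3 in Section 8.

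4. For every $\rho$ there are chains for which $I(\theta+K\eta)$ and $I(\theta-K\eta)$ give the exact answer, so the constant $K$ is optimal (Example 1). Example 2 confirms Kersting's conjecture. For $M=r\ell$ it also locates the threshold: in a suitable norm, \eqref{K1} for a single $b$ suffices if $b\varepsilon>2k^2$ and does not suffice if $b\varepsilon<2k^2$.
\qed

\medskip
Example 1 also shows that no criterion in terms of $M$, $g$ and $\sigma$ alone can be necessary and sufficient for all our processes. The law of the transversal fluctuations has to enter. We now assume that they have a scaling limit.

Let $d_W$ be the $L^1$-Wasserstein distance. Let $\mathcal L$ be the Banach space of Lipschitz functions $f$ on $\mathbb H$, with norm $|f(0)|+\mathrm{Lip}(f)$. Regular maps into $\mathcal L$ are defined as above.
\begin{itemize}
\item[(B1)] The function $\tau>0$ on $[1,\infty)$ fulfils $\tau(t)=o(t)$ and $\tau(\ell x)\le c\sigma(x)$, and $\log\tau$ is a Lipschitz function of $\log t$. We put $Y_n:=\check X_n/\tau(\ell X_n)$.
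\item[(B2)] There is a Markov kernel $P$ on $\mathbb H$ with finite first moments such that $d_W(P^j(w,\cdot),P^j(w',\cdot))\le c\rho_1^j\|w-w'\|$ for some $\rho_1<1$ and all $j,w,w'$. Given $\mathcal F_n$, the law of $\check X_{n+1}/\tau(\ell X_n)$ has $d_W$-distance at most $\omega(\ell X_n)(1+\|Y_n\|^2)$ from $P(Y_n,\cdot)$.
\item[(B3)] There are regular maps $t\mapsto G_t$ and $t\mapsto S_t$ into $\mathcal L$ such that, with $t=\ell x$ and $w=\check x/\tau(t)$,
\[ \Big|\frac{2t\,\ell g(x)}{\tau^2(t)}-G_t(w)\Big|+\Big|\frac{\sigma^2(x)}{\tau^2(t)}-S_t(w)\Big|\le\omega(t)(1+\|w\|^2)\ . \]
\end{itemize}
By Banach's fixed point theorem $P$ has a unique invariant law $\nu$ with finite first moment. The typical case is that $P(w,\cdot)$ is the law of $Mw+N$ with a fixed integrable random vector $N$ in $\mathbb H$. Then $\nu$ is the law of $\sum_{j\ge0}M^jN_j$, with independent copies $N_j$ of $N$.

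\paragraph{Theorem 3.} {\em Let \eqref{A1}, \eqref{A2} and {\rm(B1)} to {\rm(B3)} hold. Assume $\inf_t\int S_t\,d\nu>0$ and
\[ \theta(t):=\frac{\int G_t\,d\nu}{\int S_t\,d\nu}\ge-1\ . \]
Then Theorems 1 and 2 remain true for this $\theta$ and $\eta=0$, without conditions \eqref{rec} and \eqref{trans}. In particular, if $X$ is unbounded, $\omega$ is negligible and \eqref{A3}, \eqref{A4} and \eqref{pi} hold, then}
\[ \Pp(\|X_n\|\to\infty)>0\quad\Longleftrightarrow\quad I(\theta)<\infty\ . \]

Averaged criteria with constant $\theta$ are known for chains on a half strip with increments of bounded variance. See Georgiou and Wade \cite{gw} and Lo and Wade \cite{lw} for finite cross sections, and da Costa et al.\ \cite{cmw} for compact ones, where the boundary case is left open.

The proofs use Lyapunov functions of the form
\[ F\Big(\log\ell x+\frac{V(x)}{2(\ell x)^2}\pm\alpha\frac{\|\check x\|^3}{(\ell x)^3}\Big)\ . \]
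Building $F$ from the ratio of drift and variance is an idea developed in \cite{dkw}. A quadratic term $V$ is used in \cite{ke}, and solutions of Poisson equations are used in \cite{lw,cmw}. The cubic term absorbs the errors caused by $V$ at a cost of relative order $\omega$, and this is what allows us to reach the boundary. Sections 2 and 3 prepare the proofs, which follow in Sections 4 to 6. Section 7 treats branching processes, and Section 8 contains the counterexamples.

Constants $c$ may differ at each occurrence, whereas $c_0,c_1,\ldots$ are fixed within a proof.

\section{Error terms and correctors}

Let
\[ T_n:=\max(\ell X_n,1)\ ,\quad R_n:=\|\check X_n\|+\tau(T_n)\ ,\quad y_n:=R_n/T_n\ . \]
For Theorems 1 and 2 we take $\tau=0$. For Theorem 3 we take the function from (B1), which is Lipschitz since $|\tau'(t)|\le c\tau(t)/t$. As $\ell x$ and $\|x\|$ are comparable on $\mathbb R^d_+$, we have $y_n\le\lambda$ for some constant $\lambda$.

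When considering the step from $n$ to $n+1$ we write $\E_n$, $\Pp_n$ for conditioning on $\mathcal F_n$, and
\[ t=T_n\ ,\quad y=y_n\ ,\quad s=\frac{\sigma(X_n)}t\ ,\quad\gamma=\frac{\ell g(X_n)}t\ ,\quad z=\frac{\ell\xi_{n+1}}t\ ,\quad\zeta=\frac{\|\xi_{n+1}\|}t\ . \]
``For large $t$'' means a.s.\ on $\{T_n\ge t_0\}$, with a constant $t_0$ not depending on $n$. Note that $|z|\le c\zeta$, that $\E_n\zeta^2\le cs^2$ by \eqref{A1}, and that $s,\gamma\to0$ uniformly as $t\to\infty$. For large $t$, equation \eqref{model} splits into
\[ \ell X_{n+1}=t(1+\gamma+z)\ ,\qquad\check X_{n+1}=M\check X_n+\check g(X_n)+\check\xi_{n+1}\ . \]
Therefore
\begin{align}
|T_{n+1}/t-1|\le|\gamma|+|z|\ ,\qquad R_{n+1}/t\le\rho y+c(|\gamma|+s+\zeta)\ . \label{step}
\end{align}
Errors will be measured by
\[ m:=y+s+|\gamma|^{1/2}+\zeta\ ,\qquad q:=y^3+|\gamma|^{3/2}+\omega(t)s^2\ . \]
By \eqref{step}, for every regular $\phi$ and large $t$,
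\begin{align}
|T_{n+1}/t-1|+R_{n+1}/t\le cm\ ,\qquad|\phi(T_{n+1})-\phi(t)|\le c\min(1,m)\ . \label{m}
\end{align}
With $\psi(x):=x^2\min(1,x)$, assumption \eqref{A2} reads $\E_n\psi(\zeta)\le\omega(t)s^2$.

\paragraph{Lemma 1.} {\em For large $t$ and $0<\mu\le1$}
\[ s^3\le c\,\omega(t)s^2\ ,\qquad\E_n\psi(m)\le cq\ ,\qquad\E_n[1+\zeta^2;\zeta>\mu]\le2\mu^{-3}\omega(t)s^2\ . \]

\begin{proof}
We have $\E_n[z^2;|z|>s/2]\ge\frac34s^2$ and $s\le1$, hence $\frac38s^3\le\E_n\psi(|z|)\le c\,\E_n\psi(\zeta)$. The second claim now follows from $\psi(a+b)\le8\psi(a)+8\psi(b)$ and $\psi(x)\le x^3$. The third holds because $1+\zeta^2\le2\mu^{-3}\psi(\zeta)$ for $\zeta>\mu$.
\end{proof}

A \emph{corrector} is an adapted real sequence $V=(V_n)$ with $|V_n|\le cR_n^2$. For regular $\theta$ and large $t$ let
\[ D_n(\theta,V):=2\gamma-\theta(t)s^2+\E_n[V_{n+1}-V_n]/t^2\ . \]
We use a sign $\iota$, equal to $+1$ for recurrence and to $-1$ for transience. We say that $\theta$ has \emph{property} $(C_\iota)$ if there is a corrector $V$ with $\iota D_n(\theta,V)\le cq$ for large $t$.

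\paragraph{Lemma 2.} {\em Let $\theta$ and $\eta\ge0$ be regular, and let $V$ be a corrector such that $\iota D_n(\theta,V)\le\eta(t)\|\check X_n\|^2/t^2+cq$ for large $t$. Then $\theta+\iota K\eta$ has property $(C_\iota)$.}

\begin{proof}
Let $Q_n:=\|\check X_n\|^2/(1-\rho)$ and $N:=\|\check g(X_n)\|+\|\check\xi_{n+1}\|$. By convexity $\|\check X_{n+1}\|^2\le\rho\|\check X_n\|^2+N^2/(1-\rho)$. From \eqref{A1}, Lemma 1 and $|\gamma|s\le s^3+|\gamma|^{3/2}$ we get $\E_nN^2\le t^2(ks+c|\gamma|)^2\le t^2(k^2s^2+cq)$. Thus
\[ \E_n[Q_{n+1}-Q_n]\le-\|\check X_n\|^2+t^2(Ks^2+cq)\ . \]
By \eqref{m} and Lemma 1 we also have $\E_n[|\eta(T_{n+1})-\eta(t)|\,Q_{n+1}]\le ct^2q$. Hence the corrector $\tilde V_n:=V_n+\iota\eta(T_n)Q_n$ fulfils
\[ \iota D_n(\theta+\iota K\eta,\tilde V)\le\iota D_n(\theta,V)-\eta(t)\|\check X_n\|^2/t^2+cq\le cq\ .\qedhere \]
\end{proof}

The term $|\gamma|^{3/2}$ in $q$ can be removed.

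\paragraph{Lemma 3.} {\em Let $D_n=D_n(\theta,V)$ fulfil $\iota D_n\le cq$ for large $t$. Then for every $c_1$ there is a $c_2$ such that $\iota D_n+c_1q\le c_2(y^3+\omega(t)s^2)$ for large $t$.}

\begin{proof}
By \eqref{step} we have $|D_n-2\gamma|\le c_3(y^2+s^2+\gamma^2)$ with some $c_3>0$. If $|\gamma|\le2c_3(y^2+s^2)$, then $q\le c(y^3+\omega(t)s^2)$ by Lemma 1, and the claim follows. Otherwise $|D_n|\ge|\gamma|>0$ for large $t$, while $q=o(|\gamma|)$ uniformly as $t\to\infty$. The assumption then forces $\iota D_n\le-|\gamma|$, so that $\iota D_n+c_1q\le0$.
\end{proof}

\section{A corrected logarithm}

Let $\theta$ have property $(C_\iota)$ with corrector $V$. For $\alpha>0$ define
\[ U_n:=\log T_n+\frac{V_n}{2T_n^2}+\iota\alpha y_n^3\ . \]
Then $|U_n-\log T_n|$ is at most a constant multiple of $y_n^2$, and in particular it is bounded. The next lemma compares $U$ with a one-dimensional diffusion.

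\paragraph{Lemma 4.} {\em For every $B<\infty$ there are positive numbers $\alpha,\beta,\mu,C$ with the following property. Let $F$ be a function which, on some half-line $[u_0,\infty)$, is twice continuously differentiable and fulfils
\[ F'>0\ ,\quad F''=-hF'\ ,\quad|h|\le B\ ,\quad\mathrm{Lip}(h)\le B\ . \]
Then for large $t$ we have $\ell X_{n+1}\ge t/2$ on $\Gamma:=\{\zeta\le\mu\}$, and}
\[ \frac{\iota\,\E_n[F(U_{n+1})-F(U_n);\Gamma]}{F'(U_n)}\le\frac\iota2\big(\theta(t)-1-h(\log t)\big)s^2+C\omega(t)s^2-\beta y^3\ . \]

\begin{proof}
By \eqref{step} there are $\mu_0,\delta_0\in(0,1)$ such that for $\zeta\le\mu_0$ and large $t$ we have $t/2\le\ell X_{n+1}\le2t$ and
\[ y_{n+1}^3\le(1-\delta_0)y^3+W\ ,\qquad W:=c_0(|\gamma|^3+s^3+\zeta^3)\ . \]
We shall choose $\mu\le\mu_0$ and $\alpha$ below. In this proof only the constants denoted by $c_*$ may depend on $\alpha$ and $\mu$. No constant depends on $F$ except through $B$, although the meaning of ``large $t$'' does. By Lemma 1 we may assume $\Pp_n(\Gamma)\ge1/2$.

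Put
\[ \Delta:=\log\frac{T_{n+1}}t+\frac{V_{n+1}}{2T_{n+1}^2}-\frac{V_n}{2t^2}\ . \]
On $\Gamma$ we have $m\le c$, $|\Delta|\le c_1$ and
\begin{align}
\iota(U_{n+1}-U_n)\le\iota\Delta-\alpha\delta_0y^3+\alpha W\ . \label{incr}
\end{align}

We first treat $\Delta$. By \eqref{m}, on $\Gamma$,
\[ \Delta=\gamma+z-\frac{z^2}2+\frac{V_{n+1}-V_n}{2t^2}+O(m^3)=z+O(m^2)\ . \]
Taylor's formula gives $F(U_n+\Delta)-F(U_n)=F'(U_n)\big(\Delta-\frac12h(U_n)\Delta^2+O(|\Delta|^3)\big)$. Therefore, on $\Gamma$,
\[ \frac{F(U_n+\Delta)-F(U_n)}{F'(U_n)}=\Big\{\gamma+z-\frac{1+h(U_n)}2z^2+\frac{V_{n+1}-V_n}{2t^2}\Big\}+O(m^3)\ . \]
The term in braces has conditional expectation $\frac12D_n+\frac12(\theta(t)-1-h(U_n))s^2$. It is everywhere $O(1+\zeta^2)$, so by Lemma 1 restricting it to $\Gamma$ changes this expectation by at most $c_*\omega(t)s^2$. Further $\E_n[m^3;\Gamma]\le cq$, and by Young's inequality
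\[ |h(U_n)-h(\log t)|\,s^2\le c_*y^2s\le y^3+c_*s^3\ . \]
Lemmas 1 and 3 now yield
\begin{align}
\frac{\iota\,\E_n[F(U_n+\Delta)-F(U_n);\Gamma]}{F'(U_n)}\le{}&\frac\iota2\big(\theta(t)-1-h(\log t)\big)s^2\notag\\
&+c_*\omega(t)s^2+c_2y^3-|\gamma|^{3/2}\ . \label{taylor}
\end{align}

Next we fix the parameters. With $c_3:=e^{B(c_1+1)}$ we have $F'(u)\ge F'(U_n)/c_3$ for $|u-U_n|\le c_1+1$. Let $a:=2c_3(c_2+1)$, and choose successively $y_*>0$, $\mu$ and $\alpha$ such that
\[ ay_*^3\le1\ ,\qquad c_0\mu^3\le\delta_0y_*^3/4\ ,\qquad\alpha\delta_0\ge a\ ,\qquad\alpha\delta_0y_*^3/2\ge c_1+1\ . \]
The function $x\mapsto\iota F(U_n+\iota x)$ is increasing, with derivative $F'(U_n+\iota x)$. We distinguish two cases.

If $y\le y_*$, we replace $\alpha\delta_0$ by $a$ in \eqref{incr}. Since $ay^3\le1$ and $W$ is bounded on $\Gamma$, we obtain there
\[ \iota F(U_{n+1})\le\iota F(U_n+\Delta)+F'(U_n)\big(-ay^3/c_3+c_*W\big)\ . \]
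For large $t$ we have $c_*\E_n[W;\Gamma]\le|\gamma|^{3/2}+c_*\omega(t)s^2$. Together with \eqref{taylor} and $\Pp_n(\Gamma)\ge1/2$ this proves the claim for any $\beta\le1$.

If $y>y_*$, we use that $W\le\delta_0y_*^3/2$ on $\Gamma$ for large $t$. By \eqref{incr} this gives $\iota(U_{n+1}-U_n)\le-1$. Thus the left-hand side of the asserted inequality is at most $-e^{-B}/2$. Its right-hand side is at least $-\beta\lambda^3-o(1)$, so the claim holds once $\beta\lambda^3\le e^{-B}/4$.
\end{proof}

\section{Proof of Theorem 1}

By \eqref{rec} and Lemma 2 with $V=0$, the function $\theta+K\eta$ has property $(C_{+1})$. It therefore suffices to prove the following statement.

\paragraph{Lemma 5.} {\em If $\theta\ge-1$ has property $(C_{+1})$ and $I(\theta+c\omega)=\infty$ for all $c>0$, then $\Pp(\|X_n\|\to\infty)=0$.}

\begin{proof}
For $A>0$ let $h(u):=\theta(e^u)-1+A\omega(e^u)$ for $u\ge0$, let $h(u):=h(0)$ for $u<0$, and
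\[ F(u):=\int_0^u\exp\Big(-\int_0^vh\Big)dv\ . \]
Then $F(\infty)=I(\theta+A\omega)=\infty$. As $\omega$ is a gauge, both $\omega(e^u)$ and its Lipschitz constant on $[u,\infty)$ tend to 0. Hence Lemma 4 applies with a number $B$, and thus with $\alpha,\beta,\mu,C$, not depending on $A$.

From $h\ge-2$ we get $F(u+x)-F(u)\le F'(u)e^{2x}$ for all real $u$ and $x$. Therefore
\begin{align}
F(U_{n+1})-F(U_n)\le cF'(U_n)(1+\zeta^2)\ , \label{up}
\end{align}
with $c$ not depending on $A$. Using Lemma 4 on $\Gamma$ and Lemma 1 on its complement, we find
\[ \E_n[F(U_{n+1})]-F(U_n)\le F'(U_n)\,(C+c-A/2)\,\omega(t)s^2\le0 \]
for $A$ sufficiently large and $t\ge t_0$.

Given $N$, stop the sequence $(F(U_n))_{n\ge N}$ as soon as $T_n<t_0$. Conditionally on $\mathcal F_N$ this is a supermartingale bounded from below, so it has a finite limit a.s. On the event $\|X_n\|\to\infty$ there is an $N$ for which it is never stopped, and $F(U_n)\to\infty$. Hence this event has probability 0.
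\end{proof}

\section{Proof of Theorem 2}

Again by Lemma 2, it suffices to prove the following statement.

\paragraph{Lemma 6.} {\em Let \eqref{A3} and \eqref{A4} hold. If $\theta$ has property $(C_{-1})$ and $J(\theta-c\omega,\pi)<\infty$ for all $c>0$, then assertions (a) to (c) of Theorem 2 hold.}

\begin{proof}
For $A>0$ and $u\ge0$ let $p(u):=\pi(e^u)$ and $H(u):=\int_0^u(\theta(e^v)-1-A\omega(e^v))\,dv$. Define $F$ by $F(0)=0$ and
\begin{align}
F'(u):=e^{-H(u)}\Big(1+\int_0^up(v)e^{H(v)}\,dv\Big)\ . \label{F}
\end{align}
Then $F(\infty)=I(\theta-A\omega)+J(\theta-A\omega,\pi)<\infty$, and $F''=-hF'$ with $h=H'-p/F'$.

For large $u$ the function $H'$ and its Lipschitz constant have bounds not depending on $A$. Since $\log p$ is Lipschitz, it follows that
\[ F'(u)\ge\int_{u-1}^up(v)e^{H(v)-H(u)}\,dv\ge p(u)/c\ . \]
Thus $p/F'$ is bounded, and so is its logarithmic derivative $(\log p)'+h$. Consequently Lemma 4 applies with parameters not depending on $A$. Moreover $F'(U_n)/F'(\log t)\ge1/c_1$ for large $t$ and some $c_1>0$. We obtain
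\[ \E_n[F(U_n)-F(U_{n+1});\Gamma]\le F'(U_n)\big((C-A/2)\,\omega(t)s^2-\beta y^3\big)-\frac{\pi(t)s^2}{2c_1}\ . \]

For a large number $u_1$ put
\[ L_n:=F(\infty)-F(\max(U_n,u_1))\ ,\qquad\bar L:=F(\infty)-F(u_1)\ , \]
so that $0<L_n\le\bar L$. If $U_n\le u_1$, then $L_{n+1}\le L_n$. If $U_n>u_1$, then $t$ is large, and we consider three events.
\begin{itemize}
\item On $\Gamma$ we have $L_{n+1}-L_n\le F(U_n)-F(U_{n+1})$.
\item On $\{\zeta>\mu,\ \ell X_{n+1}\ge t/2\}$ we have $U_{n+1}\ge U_n-c$, and therefore $L_{n+1}-L_n\le cF'(U_n)$ with $c$ not depending on $A$. By Lemma 1 this event has conditional probability at most $c\,\omega(t)s^2$.
\item On $\{\ell X_{n+1}<t/2\}$ we have $L_{n+1}-L_n\le\bar L$. By \eqref{A4} this event has conditional probability at most $\pi(t)s^2$.
\end{itemize}
We first choose $A$ so large that the terms containing $\omega$ have a non-positive sum, and then $u_1$ so large that $\bar L\le1/(4c_1)$. This gives
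\[ \E_n[L_{n+1}]\le L_n-\beta F'(U_n)y^3-\frac{\pi(t)s^2}{4c_1}\qquad\text{on }\{U_n>u_1\}\ . \]
Hence $L$ is a bounded supermartingale. It converges a.s., and
\begin{align}
\sum_{n:\,U_n>u_1}\Big(F'(U_n)y_n^3+\pi(T_n)\frac{\sigma^2(X_n)}{T_n^2}\Big)<\infty\quad\text{a.s.} \label{sum}
\end{align}

In particular $\max(U_n,u_1)$ converges a.s.\ in $[u_1,\infty]$. Suppose that the limit lies in $(u_1,\infty)$. Then \eqref{sum} gives $y_n\to0$. Thus $\log T_n$ has the same limit as $U_n$, and $\check X_n\to0$. So $X_n$ converges to a point of norm at least $e^{u_1}\|r\|$, which by \eqref{A3} has probability 0 if $u_1$ is large. The limit is therefore a.s.\ either $u_1$ or $\infty$. Since $U_n-\log T_n$ is bounded, this proves (a).

If $X$ is unbounded, then $\Pp(U_N>u_1)>0$ for some $N$. Hence $\E[\lim_nL_n]\le\E[L_N]<\bar L$. As $\lim_nL_n\in\{0,\bar L\}$ a.s., the value 0 has positive probability. This is (b).

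Under the assumption of (c), formula \eqref{sum} and the conditional Borel--Cantelli lemma \cite[Theorem 5.3.2]{du} show that $\|\xi_{n+1}\|/T_n\to0$ a.s.\ on $\{T_n\to\infty\}$. There \eqref{step} gives $y_{n+1}\le\rho y_n+o(1)$. Thus $y_n\to0$, which means $X_n/\ell X_n\to r$.
\end{proof}

\paragraph{Remark.} The integral $J$ is the correct measure for the effect of downward jumps. Let $\pi$ be a non-increasing gauge with $\Pp_n(\ell X_{n+1}\le1)\ge\pi(t)s^2$ for large $t$. Then in Lemma 5, and hence in Theorem 1, we may replace $I(\cdot)$ by $J(\cdot,\pi)$.

To see this, use \eqref{F} with $+A$ in place of $-A$, and extend $F$ increasingly to $u<0$. Now $F(\infty)=\infty$. For large $u$ and $x\ge0$ we have $F'(u+x)\le e^{2x}(F'(u)+p(u))\le ce^{2x}F'(u)$, so \eqref{up} persists. The proof of Lemma 5 then gives $\E_n[F(U_{n+1})]\le F(U_n)+c\pi(t)s^2$ for large $t$. On $\{T_n\to\infty\}$ the terms $\pi(t)s^2$ are a.s.\ summable by the conditional Borel--Cantelli lemma. We subtract their partial sums, multiplied by $c$, from $F(U_n)$, stop also when these sums exceed a given level, and conclude as before.

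\section{Proof of Theorem 3}

The function $\theta$ is regular. Hence $\phi_t:=G_t-\theta(t)S_t$ defines a regular map into $\mathcal L$, and $\int\phi_t\,d\nu=0$. For any $\phi\in\mathcal L$ with $\int\phi\,d\nu=0$, assumption (B2) gives $\mathrm{Lip}(P^j\phi)\le c\rho_1^j\,\mathrm{Lip}(\phi)$. Since $\int P^j\phi\,d\nu=0$ and $\nu$ has a first moment, a bound of the same form holds for $|P^j\phi(0)|$. Thus $\sum_{j\ge0}P^j$ is a bounded linear operator on these functions. It follows that
\[ f_t:=\sum_{j\ge0}P^j\phi_t \]
is a regular map into $\mathcal L$ with $f_t-Pf_t=\phi_t$.

For $w\in\mathbb H$ let $\Psi(t,w):=\tau^2(t)f_t(w/\tau(t))$. Then $|\Psi(t,w)|\le c(\tau(t)+\|w\|)^2$, so $V_n:=\Psi(T_n,\check X_n)$ is a corrector. By (B1) and the regularity of $f$ we have, for $t/2\le t'\le2t$,
\[ |\Psi(t',w)-\Psi(t,w)|\le c\,|t'/t-1|\,(\tau(t)+\|w\|)^2\ . \]
In view of \eqref{m} this gives
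\[ |V_{n+1}-\Psi(t,\check X_{n+1})|\le ct^2\psi(m) \]
if $t/2\le T_{n+1}\le2t$. The same bound holds otherwise, for then $m$ is bounded away from 0 and both terms on the left are $O(t^2m^2)$.

Write $E:=\omega(t)(\tau^2(t)+\|\check X_n\|^2)$. By Lemma 1 and (B2),
\begin{align*}
\E_n[V_{n+1}-V_n]&=\tau^2(t)\big(Pf_t(Y_n)-f_t(Y_n)\big)+O(E+t^2q)\\
&=-\tau^2(t)\phi_t(Y_n)+O(E+t^2q)\ .
\end{align*}
On the other hand, (B3) gives $t^2(2\gamma-\theta(t)s^2)=\tau^2(t)\phi_t(Y_n)+O(E)$. The leading terms cancel. Since $\tau(t)\le cts$, we arrive at
\[ |D_n(\theta,V)|\le c_1\omega(t)\|\check X_n\|^2/t^2+cq\ . \]
By Lemma 2 the function $\theta+\iota Kc_1\omega$ has property $(C_\iota)$ for both signs. Lemmas 5 and 6 now give the first assertion, and Remark 2 of Section 1 gives the second. \qed

\section{An example: multitype branching processes}

In a state-dependent multitype Galton--Watson process \cite{kl}, individuals reproduce independently, with offspring laws on $\mathbb N_0^d$ depending on their type and on the current state $X_n=x$. We make the following assumptions.
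\begin{itemize}
\item The norms of all offspring vectors are stochastically bounded by a random variable $Z$ with $\E[Z^2\log(1+Z)]<\infty$.
\item The function $\E[X_{n+1}\mid X_n=x]-Mx$ is bounded, and $\sigma^2(x)\ge\ell x/c$ for large $x$.
\item Every individual is childless with positive probability, and $X$ is unbounded.
\end{itemize}
We put $g(x):=(\E[\ell X_{n+1}\mid X_n=x]-\ell x)\,r$ and define $\xi_{n+1}$ by \eqref{model}. Let $\Sigma_i(x)$ be the offspring covariance matrix of type $i$.

\paragraph{Corollary.} {\em (i) Let $|2\,\ell x\cdot\ell g(x)-\theta(\ell x)\sigma^2(x)|\le\eta(\ell x)(\ell x+\|\check x\|^2)$ with regular $\theta\ge-1$ and negligible $\eta$. Then $X$ survives with positive probability if and only if $I(\theta)<\infty$.

(ii) Let $\E[Z^3]<\infty$, $\Sigma_i(x)=\Sigma_i+O(\|x\|^{-1/3})$ and $\ell g(x)=G(\check x/\sqrt{\ell x})$ with a bounded Lipschitz function $G\ge0$. Let $N_0,N_1,\ldots$ be independent centered normal vectors with covariance $\Sigma:=\sum_ir_i\Sigma_i$. Then $X$ survives with positive probability if and only if}
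\[ 2\,\E\Big[G\Big(\sum_{j\ge0}M^j\check N_j\Big)\Big]>\ell\,\Sigma\,\ell^T\ . \]

\begin{proof}
The absorbing state 0 can be reached from every state. So $X$ a.s.\ dies out or diverges, and \eqref{A3} holds. Also \eqref{A1} is immediate.

Up to a bounded term, $\xi_{n+1}$ is a sum of $O(t)$ independent centered vectors. Split each offspring vector according to whether its norm exceeds $t$, and center both parts. The sum $\xi''$ of the large parts fulfils $\E_n\|\xi''\|^2\le ct\,\E[Z^2;Z>t]$. For the sum $\xi'$ of the small parts, Rosenthal's inequality gives $\E_n\|\xi'\|^3\le c(t^{3/2}+t\,\E[\min(Z,t)^3])$. Since $\psi(a+b)\le8a^3+8b^2$, assumption \eqref{A2} holds with
\[ \omega(t)=c\big(t^{-1/2}+\E[Z^2\min(1,Z/t)]\big)\ . \]
This is a gauge, because $t\omega(t)$ increases while $\omega(t)$ decreases to 0. It is negligible by Fubini's theorem.

Independent non-negative random variables $A_i$ satisfy
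\[ \Pp\Big(\sum_i(A_i-\E A_i)\le-u\Big)\le\exp\Big(-\frac{u^2}{2\sum_i\E A_i^2}\Big)\ ,\quad u>0\ , \]
as follows from $e^{-x}\le1-x+x^2/2$ for $x\ge0$. Thus the probability in \eqref{A4} is exponentially small in $t$, and any negative power of $t$ serves as $\pi$. Now (i) follows from Remark 2 of Section 1.

For (ii) we apply Theorem 3 with $\tau(t)=\sqrt t$, $G_t=2G$, $S_t=\ell\Sigma\ell^T>0$ and $\omega(t)=ct^{-1/6}$. For $P(w,\cdot)$ we take the law of $Mw+\check N_0$. The conditional covariance of $\xi_{n+1}/\sqrt t$ is $\Sigma+O(t^{-1/3}(1+\|Y_n\|))$, which gives (B3).

To verify (B2), smooth a 1-Lipschitz test function at scale $\delta$. This changes it by $O(\delta)$ and makes its second and third derivatives $O(\delta^{-1})$ and $O(\delta^{-2})$. Replacing the summands of $\xi_{n+1}/\sqrt t$ one by one by normal vectors changes the expectation by $O(\delta^{-2}t^{-1/2})$. Replacing the covariance by $\Sigma$ changes it by $O(\delta^{-1}t^{-1/3}(1+\|Y_n\|))$. The choice $\delta=t^{-1/6}$ gives (B2). Finally $\theta$ is constant here, so $I(\theta)<\infty$ means $\theta>1$.
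\end{proof}

Adam \cite{ad} considers the case that the drift and the $\Sigma_i(x)$ converge, under moments of order $2+\delta$, and leaves open what happens if $2\lim\ell g(x)=\ell\Sigma\ell^T$. If the convergence has rate $O(\log^{-1-\delta}\|x\|)$, then (i) applies with $\theta=1$, because $\|\check x\|\le(\ell x)^{-1/2}(\ell x+\|\check x\|^2)$. Thus the process dies out a.s. For branching processes with immigration the analogous boundary result is due to Kawazu, as reported in \cite[Section 3.1]{ad}. In (ii) the criteria \eqref{K1} and \eqref{K2} give no answer if $2G-\ell\Sigma\ell^T$ changes sign.

\section{Three counterexamples}

In the first two examples $d\ge2$ and $\|x\|:=\sum_i\ell_i|x_i|$, so that $\|x\|=\ell x$ on $\mathbb R^d_+$. We fix $k>0$, a unit vector $w_0\in\mathbb H$, independent fair signs $\chi_n,\chi_n'$ and a large number $t_0$. For $\ell x\le t_0$ we set $g(x):=r$. Then $\ell X_n\ge t_0-1$ and $\check X_n$ will be bounded, so $X$ stays in $\mathbb R^d_+$.

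Both examples reduce to an unbounded univariate chain whose jump from a large state $t$ is $\pm1+\vartheta(t)/(2t)+O(t^{-2})$, with a fair sign and regular $\vartheta\ge0$. By Remark 2 of Section 1, such a chain is transient if and only if $I(\vartheta)<\infty$.

\paragraph{Example 1: the constant $K$.} Let $Mx:=\rho x+(1-\rho)(\ell x)r$ with $0\le\rho<1$. Let $\theta,\eta\ge0$ be regular with $\theta+\iota K\eta\ge0$. Put $\sigma:=1$ and, for $\ell x>t_0$,
\[ g(x):=\frac{\theta(\ell x)+\iota\eta(\ell x)\min(\|\check x\|^2,K)}{2\,\ell x}\,r\ . \]
Then \eqref{rec} holds for $\iota=1$, and \eqref{trans} holds for $\iota=-1$. Let
\[ \xi_{n+1}:=\chi_{n+1}r+kw_0\ ,\qquad X_0:=t_0r+\sqrt K\,w_0\ . \]
Since $\rho\sqrt K+k=\sqrt K$, we have $\check X_n=\sqrt K\,w_0$ for all $n$. So $\ell X_n$ is a chain of the above type, and $X$ is transient if and only if $I(\theta+\iota K\eta)<\infty$. Hence $K$ cannot be replaced by a smaller constant in either theorem.

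If we delete the multiples of $w_0$ from $\xi_{n+1}$ and $X_0$, the criterion becomes $I(\theta)<\infty$. Thus the same $M$, $g$ and $\sigma$ can belong to a recurrent and to a transient chain.

\paragraph{Example 2: Kersting's conjecture.} Let $M:=r\ell$, so that $\rho=0$ and $K=k^2$. Let $\theta,\eta\ge0$ be regular. Put $\sigma(x):=1$ if $\check x=0$ and $\sigma(x):=0$ otherwise. For $\ell x>t_0$ let
\[ g(x):=\frac r{2\,\ell x}\cdot\begin{cases}\theta(\ell x)&\text{if }\check x=0\ ,\\ K\eta(\ell x)&\text{if }\|\check x\|=k\ ,\\ 0&\text{otherwise}\ .\end{cases} \]
Let $X_0:=t_0r$ and $\xi_{n+1}:=\sigma(X_n)(\chi_{n+1}r+k\chi'_{n+1}w_0)$. The noise is centered, and the standing assumptions of \cite{ke} hold. We have $\check X_{2n}=0$ and $\|\check X_{2n+1}\|=k$, and $\ell X_{2n}$ is a chain of the above type with $\vartheta=\theta+K\eta$. Off the ray and for $\ell x>t_0$, the premise of \eqref{K1} can hold only if $b\,\eta(\ell x)\ge2$.

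Let $0<\varepsilon<1$ and $b\varepsilon<2k^2$. Take $\theta=1-\varepsilon$ and a constant $\eta$ with $\varepsilon/k^2<\eta<2/b$. Then \eqref{K1} holds for this $b$, and yet $X$ is transient. As $k$ is arbitrary, no prescribed value of $b$ is sufficient, which confirms the conjecture.

Conversely, consider any process with $M=r\ell$ and $g\ge0$ which fulfils \eqref{A1} and \eqref{A2}. Condition \eqref{K1} for a single $b$ gives \eqref{rec} with $\theta=1-\varepsilon$ and $\eta=2/b$. So Theorem 1 yields recurrence as soon as $b\varepsilon>2k^2$.

Finally take $\theta=1$ and $\eta(t)=2/(K\log(et))$ in the example. Then $X$ is transient, although \eqref{K1} with $\varepsilon=0$ holds for every $b$, and even with any function of order $o(\log\|x\|)$ in place of $b$.

\paragraph{Example 3: the rate $\omega$.} Let $d=1$ and $X_n:=e^{Z_n}$, where $Z$ is the following Markov chain on $\mathbb R_+$. From $u\ge2$ it jumps by $2$ with probability $u^{-3}$, and otherwise by $\pm1/u$ with a fair sign. From $u<2$ it jumps by 1. The jumps of $Z$ are bounded, its drift is $2u^{-3}$, and its variance is asymptotically $u^{-2}$. By Theorem 2, with $\theta=2$ and $\eta=0$, the chain $Z$ is transient, and so is $X$.

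For $X$ we have, with $u=\log x$,
\[ \frac{2g(x)}x=\frac1{u^2}+\frac{2(e^2-1)}{u^3}+O(u^{-4})\ ,\qquad\frac{\sigma^2(x)}{x^2}=\frac1{u^2}+\frac{(e^2-1)^2}{u^3}+O(u^{-4})\ . \]
Thus $2xg(x)\le\sigma^2(x)$ for large $x$. Moreover $\E[|\xi_{n+1}|^3\mid\mathcal F_n]\le c\sigma^3(X_n)$, so \eqref{A2} holds with $\omega(t)=c/\log(et)$. Hence the term $c\omega$ cannot be dropped from Theorem 1, and in Remark 3 the rate $o(1/\log t)$ cannot be relaxed to $O(1/\log t)$.

\end{document}
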